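# Second-order PDEs with partner symmetries: the classification in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheftel and Malykh classified the equations $F(D^2u)=0$ in four variables that admit partner symmetries. They left open general equations $F(x,u,Du,D^2u)=0$, and equations in three variables. We solve both problems for equations with irreducible symbol, and we do so in every dimension $n\ge3$. An equation admits partner symmetries exactly when it comes from a Jacobi bracket on an $(n+2)$-dimensional space that is compatible with a canonical Poisson bracket of rank four. Near a generic point, every such equation is contact equivalent to a self-dual Yang–Mills equation of Leznov type. For $n\le4$ the nonlinear term reduces to one of six explicit expressions.

## 1. Introduction

### 1.1. The problem

Everything below is local and analytic, over $\mathbb R$ or $\mathbb C$. Let $n\ge3$, $x=(x^1,\dots,x^n)$ and $y=(x^3,\dots,x^n)$. Indices $a,b$ run over $1,2$ and indices $i,j$ over $1,\dots,n$. Repeated indices are summed.

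Let $\mathcal E$ be an equation
$$F(x,u,Du,D^2u)=0,$$
with infinite prolongation $\mathcal E^\infty$, total derivatives $D_i$ and linearisation $\ell_F$. We assume throughout that the symbol
$$q(\xi)=\sum_{i\le j}F_{u_{ij}}\xi_i\xi_j$$
is irreducible over $\mathbb C$, that is, has rank at least 3. This is the non-degeneracy condition of [2].

**Definition.** The equation *admits partner symmetries* if there are a nowhere vanishing function $\mu$ and total differential operators $B_1,B_2$ of order at most one on $\mathcal E^\infty$ such that:

* **(P1)** $\mu\ell_F=D_1B_2-D_2B_1$. Thus every solution of $\ell_F\varphi=0$ has a potential $\psi$, defined by $\psi_a=B_a\varphi$.
* **(P2)** On every solution $u$, the relations $\psi_a=B_a\varphi$ imply $\ell_F\psi=0$.

These are the two conditions of [1]. There $\mu=1$ and the coefficients depend on the 2-jet of $u$. We allow a multiplier, and dependence on jets of any finite order.

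### 1.2. Previous results

Sheftel and Malykh [1] derived the determining equations for general $F$ with $n=4$, and solved them for $F=F(D^2u)$. The strongest later results that I know of are the following.

* Doubrov and Ferapontov [2] classified integrable symplectic Monge–Ampère equations for $n=4$. Ferapontov, Kruglikov and Novikov [3] proved that this list contains all non-degenerate integrable equations $F(D^2u)=0$ in four variables. Recursion operators for equations of this type were constructed in [4].
* Doubrov, Ferapontov, Kruglikov and Novikov [5] classified two-component Monge–Ampère systems with *constant* coefficients by means of pencils of constant bivectors. They observed that a member of rank four yields a scalar second-order equation.
* For general $F$ with symbol of rank 4, Berjawi, Ferapontov, Kruglikov and Novikov [6] proved by a computer calculation that a non-trivial dispersionless Lax pair forces the Monge–Ampère property. Equations with variable coefficients were classified within particular ansätze in [6] and by Kruglikov and Morozov [7].

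None of these determines the general equations with partner symmetries, even for $n=4$.

### 1.3. New results

Let $Z$ be the space with coordinates $(x^1,\dots,x^n,p_1,p_2)$ and Poisson bracket
$$\{f,g\}_0=\Pi_0(df,dg)=f_{p_a}g_{x^a}-f_{x^a}g_{p_a}.$$
A bivector $\Pi$ and a vector field $E$ define a bracket
$$\{f,g\}=\Pi(df,dg)+fE(g)-gE(f).\tag{1}$$
It is a *Jacobi bracket* if it satisfies the Jacobi identity. It is *compatible* with $\{\,,\}_0$ if $\{\,,\}-\lambda\{\,,\}_0$ is a Jacobi bracket for every constant $\lambda$.

For a function $u(x)$ put
$$f_a=p_a-u_a(x),\qquad \theta_a=df_a=dp_a-u_{ai}dx^i,\qquad S_u=\{f_1=f_2=0\}.$$

**Theorem 1.** *The equation $\mathcal E$ admits partner symmetries if and only if there is a Jacobi bracket on $Z$, compatible with $\{\,,\}_0$, such that $\mathcal E$ is*
$$G:=\{f_1,f_2\}|_{S_u}=\Pi(\theta_1,\theta_2)|_{S_u}=0.\tag{2}$$
*Every pair $B_1,B_2$ satisfying* (P1) *and* (P2) *arises from such a bracket as*
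$$B_a\varphi=\{f_a,\varphi\}|_{S_u}.\tag{3}$$

In coordinates, (2) reads
$$\Lambda^{ij}u_{1i}u_{2j}+b_2^iu_{1i}-b_1^iu_{2i}+b_0=0,\tag{4}$$
where $\Lambda^{ij}=\Pi(dx^i,dx^j)$, $b_a^i=\Pi(dp_a,dx^i)$ and $b_0=\Pi(dp_1,dp_2)$ are functions of $(x,u_1,u_2)$.

If $F=F(D^2u)$, we may freeze these coefficients. Conversely, every constant bivector is compatible with $\Pi_0$. So the equations $F(D^2u)=0$ with partner symmetries are exactly the equations (4) with constant coefficients. For $n=4$ this is the fourteen-parameter family of [1].

The next theorem determines the dependence on $u_1,u_2$.

**Theorem 2.** *Suppose that $\mathcal E$ admits partner symmetries. Near each point of an open dense subset of $\mathcal E$, it is contact equivalent to*
$$A_2u_1-A_1u_2+\kappa^au_a+\langle u_1,u_2\rangle=0.\tag{5}$$
*Here $\langle\,,\rangle$ is a Jacobi bracket on functions of $x$, the $A_a$ are linear differential operators in $x$ of order at most one, and $\kappa^a=\kappa^a(x)$. These data do not depend on $u$, and satisfy:*

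1. *$\partial_1,\partial_2,A_1,A_2$ are derivations of $\langle\,,\rangle$;*
2. *$\langle\kappa^af,g\rangle=\kappa^a\langle f,g\rangle$ for all $f,g$;*
3. *$[A_1-\lambda\partial_1,A_2-\lambda\partial_2]=\kappa^a(A_a-\lambda\partial_a)$ for all $\lambda$.*

*Conversely, every such equation admits partner symmetries, with recursion $\psi_a=A_a\varphi-\langle u_a,\varphi\rangle$.*

**Theorem 3.** *If $n\le4$, the bracket in Theorem 2 can be chosen from the following list. Type V requires $n=4$.*

| Type | $\langle f,g\rangle$ | Nonlinear term in (5) |
|---|---|---|
| 0 | $0$ | $0$ |
| I | $f_1g_2-f_2g_1$ | $u_{11}u_{22}-u_{12}^2$ |
| II | $f_1g_3-f_3g_1$ | $u_{11}u_{23}-u_{12}u_{13}$ |
| III | $fg_3-f_3g$ | $u_1u_{23}-u_2u_{13}$ |
| IV | $(f-f_1)g_3-f_3(g-g_1)$ | $(u_1-u_{11})u_{23}-(u_2-u_{12})u_{13}$ |
| V | $f_3g_4-f_4g_3$ | $u_{13}u_{24}-u_{14}u_{23}$ |

In this table, subscripts on $f$ and $g$ denote derivatives.

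For constant vector fields $A_a$ and $\kappa^a=0$, equation (5) is Leznov's form [8] of the self-dual Yang–Mills equation, with a Lie algebra of functions as gauge algebra. Types I, II, III and V then include, respectively, the second heavenly, modified heavenly, four-dimensional Martínez Alonso–Shabat and Husain equations. It is well known that heavenly equations can be obtained from such gauge theories, also on curved backgrounds [9]. The new content of Theorem 2 is that *every* equation with partner symmetries arises in this way.

The freedom left in the operators $A_a$ cannot be reduced to a finite list. Indeed, the linearisation of the second heavenly equation at any solution is an equation of type 0. Its characteristic conformal structure, a contact invariant, is that of an arbitrary heavenly metric.

We do not claim that the six types are pairwise inequivalent. Nor do we classify all equations with a dispersionless Lax pair, which is a weaker requirement than (P1) and (P2).

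## 2. Proof of Theorem 1

By the Cauchy–Kovalevskaya theorem, every finite jet satisfying the prolonged equation is the jet of a solution. So identities on $\mathcal E^\infty$ can be checked on solutions. For the same reason, a first-order operator that annihilates all local solutions of $\ell_F\varphi=0$ is zero.

### 2.1. An identity, and sufficiency

Take any bracket (1), without assuming the Jacobi identity. Its Jacobiator is
$$J(f,g,h)=\{f,\{g,h\}\}-\{g,\{f,h\}\}-\{\{f,g\},h\}.$$
We use the standard formula [10]
$$J(f,g,h)=T(df,dg,dh)+\sum_{\rm cyc}f\,(\mathcal L_E\Pi)(dg,dh).\tag{6}$$
Here the trivector $T$ is a non-zero constant multiple of $[\Pi,\Pi]-2E\wedge\Pi$, for a suitable sign convention in the Schouten bracket. Write $J_\lambda,T_\lambda$ for the objects attached to $\{\,,\}-\lambda\{\,,\}_0$, and put $\Pi_\lambda=\Pi-\lambda\Pi_0$.

Define $G$ and $B_a$ by (2) and (3), and let $u$ solve $G=0$. Then $\{f_1,f_2\}=m^af_a$ for some functions $m^a$; we use the same letters for their restrictions to $S_u$. The ideal $(f_1,f_2)$ is closed under the bracket, so $\{f_a,h\}|_{S_u}=B_a(h|_{S_u})$ for every function $h$ on $Z$.

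Varying $u$ in (2), both in $f_a$ and in $S_u$, gives
$$\ell_G=B_2D_1-B_1D_2+m^aD_a.\tag{7}$$
Also $\{f_1,f_2\}_0=0$, and $\{f_a,\varphi\}_0=\varphi_a$ for $\varphi=\varphi(x)$. Therefore
$$
\begin{aligned}
J_\lambda(f_1,f_2,\varphi)|_{S_u}
&=\big([B_1-\lambda D_1,B_2-\lambda D_2]-m^a(B_a-\lambda D_a)\big)\varphi\\
&=\big([B_1,B_2]-m^aB_a\big)\varphi+\lambda\big(\ell_G-D_1B_2+D_2B_1\big)\varphi.
\end{aligned}\tag{8}
$$

Suppose $J_\lambda=0$ for all $\lambda$. The coefficient of $\lambda$ gives (P1). If $\psi_a=B_a\varphi$, then (7) and (8) give
$$\ell_G\psi=-([B_1,B_2]-m^aB_a)\varphi=0,$$
which is (P2). This proves sufficiency.

For the rest of Section 2, assume (P1) and (P2). Write $B_a=X_a+e_a$, where $X_a=X_a^iD_i$ and the $e_a$ are functions.

### 2.2. The Lax equations

Apply (P2) with $\varphi=0$ and $\psi$ an arbitrary function of $y$. It follows that the derivatives of $F$ with respect to $u$ and its pure $y$-derivatives vanish on $\mathcal E$. So $\mathcal E$ is invariant under translations in these coordinates. Changing $F$ and $\mu$, we may assume $F=F(x,u_a,u_{ai})$.

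By (P1), the operator $\mu\ell_F-B_2D_1+B_1D_2$ has order at most one. It annihilates all functions of $y$, so
$$\mu\ell_F=B_2D_1-B_1D_2+m^aD_a\tag{9}$$
for some functions $m^a$. By (P2), the first-order operator $[B_1,B_2]-m^aB_a$ annihilates every solution of $\ell_F\varphi=0$. Hence
$$[B_1,B_2]=m^aB_a.\tag{10}$$
Comparing (P1) with (9), and taking the principal part of (10), we obtain
$$D_1(X_2^i)-D_2(X_1^i)=m^a\delta_a^i,\qquad X_1(X_2^i)-X_2(X_1^i)=m^aX_a^i.\tag{11}$$

Write $X_a(\xi)=X_a^i\xi_i$. The symbol of (P1) is
$$\mu q(\xi)=\xi_1X_2(\xi)-\xi_2X_1(\xi).\tag{12}$$
We complexify all pointwise linear algebra. Irreducibility of $q$ has three consequences.

**(a)** If $(\alpha,\beta)\ne(0,0)$, the two vectors $\alpha X_a+\beta D_a$ are linearly independent. Otherwise (12) would factorise.

**(b)** For a generic covector $\eta$ with $\eta_1=\eta_2=0$, we have $(X_1(\eta),X_2(\eta))\ne(0,0)$. Otherwise $q$ would depend only on $\xi_1,\xi_2$.

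**(c)** The set $Q=\{\xi:q(\xi)=0,\ (\xi_1,\xi_2)\ne(0,0)\}$ is dense in the irreducible cone $q=0$. So every form vanishing on $Q$ is divisible by $q$. For $\xi\in Q$ we have $X_a(\xi)=\rho\xi_a$ for some number $\rho$.

### 2.3. The dependence on derivatives of $u$

For a covector $\xi$ put $\delta_\xi^k=\sum_{|I|=k}\xi^I\partial/\partial u_I$. Then $[\delta_\xi^{k+1},D_i]=\xi_i\delta_\xi^k$.

**Lemma 4.** *The coefficients $X_a^i$ depend only on $(x,u_a,u_{ai})$, and*
$$\xi_1\delta^2_\xi X_2=\xi_2\delta^2_\xi X_1\qquad(\xi\in Q).\tag{13}$$

*Proof.* Fix $X_a^\circ$, depending only on $(x,u_a,u_{ai})$, with $q=\xi_1X_2^\circ(\xi)-\xi_2X_1^\circ(\xi)$. By (12), $X_a=\mu X_a^\circ+\sigma D_a$ for some function $\sigma$. Hence any tangent vector $\delta$ annihilating $x,u_a,u_{ai}$ satisfies
$$\delta X_a=\alpha X_a+\beta D_a\quad\text{for some }\alpha,\beta.\tag{14}$$

Suppose the $X_a^i$ depend on the $k$-jet, with $k\ge2$. By (c), the vectors $\delta_\xi^k$ with $\xi\in Q$ span the tangent space to the fibre of the prolonged equation over the $(k-1)$-jet. Apply $\delta_\xi^{k+1}$ to (11), and put $\gamma^a=\delta_\xi^{k+1}m^a$. This gives
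$$\xi_1\delta_\xi^kX_2-\xi_2\delta_\xi^kX_1=\gamma^aD_a,\qquad \rho\,(\xi_1\delta_\xi^kX_2-\xi_2\delta_\xi^kX_1)=\gamma^aX_a.$$
So $\gamma^a(X_a-\rho D_a)=0$, and $\gamma^a=0$ by (a). Thus $\xi_1\delta_\xi^kX_2=\xi_2\delta_\xi^kX_1$.

If $k\ge3$, then (14) and (a) give $\delta_\xi^kX_a=0$, and the order drops. We may therefore take $k=2$, which proves (13).

The function $u$ and its pure $y$-derivatives are free coordinates on $\mathcal E^\infty$. Suppose the $X_a$ do not depend on those of order greater than $k$, where $0\le k\le2$. Apply $\delta_\eta^{k+1}$ to (11), with $\eta_1=\eta_2=0$. The first equation gives $\delta_\eta^{k+1}m^a=0$. The second then gives
$$X_1(\eta)\,\delta_\eta^kX_2=X_2(\eta)\,\delta_\eta^kX_1.$$
By (14), (a) and (b), $\delta_\eta^kX_a=0$ for generic $\eta$, hence for all such $\eta$. Taking $k=2,1,0$ in turn finishes the proof. ∎

### 2.4. The bivector

Fix $z=(x,p)\in Z$. Let $\Sigma_z$ be the connected local hypersurface $F(x,p,u_{ai})=0$ in the space of matrices $(u_{ai})$ with $u_{12}=u_{21}$. In this subsection $d$ is taken with $z$ fixed.

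By (c), the vectors $\delta_\xi^2$ with $\xi\in Q$ span $T\Sigma_z$. The forms $du_{11},\dots,du_{1n}$ are independent on $\Sigma_z$, because $q$ is not divisible by $\xi_1$.

By (12), the form
$$\tau=X_2^i\,du_{1i}-X_1^i\,du_{2i}$$
equals $\mu\,dF$, so it vanishes on $\Sigma_z$. By (13), $\delta_\xi^2X_a=\xi_aY_\xi$ for a vector $Y_\xi$ depending continuously on $\xi\in Q$. For $\xi,\eta\in Q$ we get
$$0=d\tau(\delta_\xi^2,\delta_\eta^2)=(\xi_2\eta_1-\xi_1\eta_2)\big(Y_\xi(\eta)+Y_\eta(\xi)\big).$$
The first factor is non-zero on a dense subset of $Q\times Q$. Hence $Y_\xi(\eta)=-Y_\eta(\xi)$. Since $Q$ spans the space of covectors, $\xi\mapsto Y_\xi$ is the restriction of a skew linear map. Thus, on $\Sigma_z$,
$$dX_a^i=\Lambda^{ij}du_{aj},\qquad\Lambda^{ij}=-\Lambda^{ji}.$$

Differentiating gives $d\Lambda^{ij}\wedge du_{1j}=0$. By Cartan's lemma, $d\Lambda^{ij}=C^{ijk}du_{1k}$ with $C^{ijk}$ symmetric in $j,k$. It is also skew in $i,j$, so it vanishes. Therefore
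$$X_a^i=\Lambda^{ij}(z)u_{aj}+b_a^i(z).$$

Define $\Pi$ by these coefficients, as in (4), with $b_0$ still to be chosen. Then $X_a\varphi=\Pi(\theta_a,d\varphi)$, and $dG=\tau$ at points of $\Sigma_z$. So $G$ is constant on $\Sigma_z$, and we choose $b_0(z)$ to make this constant zero. Since $dG=\mu\,dF$, the equation $\mathcal E$ is $G=0$, and $\ell_G=\mu\ell_F$.

**Lemma 5.** *A bivector $\Xi$ at $z$ with $\Xi(\theta_1,\theta_2)=0$ on $\Sigma_z$ is a linear combination of $\Pi$ and $\Pi_0$.*

*Proof.* Put $X_a'=\Xi(\theta_a,dx^i)D_i$. Along $\Sigma_z$, the differential of $\Xi(\theta_1,\theta_2)$ is proportional to $dG$. So $X_a'=\alpha X_a+\beta D_a$ for functions $\alpha,\beta$ on $\Sigma_z$.

Both $X_a$ and $X_a'$ satisfy (13). Hence (a) gives $\delta_\xi^2\alpha=\delta_\xi^2\beta=0$, and $\alpha,\beta$ are constant. Subtracting $\alpha\Pi+\beta\Pi_0$, we may assume $X'_a=0$ on $\Sigma_z$.

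Independence of the $du_{1j}$ now gives $\Xi(dx^i,dx^j)=0$. Then $\Xi(dp_a,dx^i)=0$, and finally $\Xi(dp_1,dp_2)=0$. ∎

### 2.5. The vector field

Apply (8) to the bracket given by $\Pi$ and $E=0$, whose operators are the $X_a$. The coefficient of $\lambda$ in its Jacobiator is a trivector $T'$. By (P1),
$$T'(\theta_1,\theta_2,d\varphi)=D_1(e_2\varphi)-D_2(e_1\varphi).$$
The left side has no term of order zero in $\varphi$, so
$$T'(\theta_1,\theta_2,d\varphi)=e_2\varphi_1-e_1\varphi_2.\tag{15}$$

Let $\eta$ lie in the span of $dx^3,\dots,dx^n$. By (15) and Lemma 5,
$$\iota_\eta T'=\alpha(\eta)\Pi+\beta(\eta)\Pi_0.$$
The functions $\alpha,\beta$ are linear, since $\Pi$ and $\Pi_0$ are independent by (a). Contracting with $\eta$ again gives $\alpha(\eta)\,\iota_\eta\Pi=0$. So $\alpha=0$ by (b).

Regard $\beta$ as a vector in the $y$-directions. Then $T'-\beta\wedge\Pi_0$ is a trivector in the four-dimensional space spanned by $\partial_{x^a},\partial_{p_a}$. On that space, wedging with $\Pi_0$ is an isomorphism from vectors to trivectors. Hence $T'=E\wedge\Pi_0$ for a unique, and therefore analytic, vector field $E$.

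Now (15) gives $e_a=-\theta_a(E)$. This says that (3) holds for the bracket defined by $\Pi$ and $E$.

### 2.6. The Jacobi identity

For this bracket, the functions $m^a$ in (7) and (9) agree. By (P1) and (10), the right side of (8) vanishes. The covectors $\theta_a,dx^i$ span $T^*Z$, so (6) gives
$$T_\lambda(\theta_1,\theta_2,\cdot)=0,\qquad(\mathcal L_E\Pi_\lambda)(\theta_1,\theta_2)=0\qquad\text{on }\Sigma_z.$$

By Lemma 5, the map $\zeta\mapsto\iota_\zeta T_\lambda$ has rank at most two. For a non-zero trivector this rank is at least three. Hence $T_\lambda=0$, that is, $[\Pi_\lambda,\Pi_\lambda]=2E\wedge\Pi_\lambda$.

Put $\Xi=\mathcal L_E\Pi_\lambda$. The identity $[\Pi_\lambda,[\Pi_\lambda,\Pi_\lambda]]=0$ now gives $\Xi\wedge\Pi_\lambda=0$. By Lemma 5, $\Xi=\alpha\Pi+\beta\Pi_0$ at $z$. Suppose $\Xi\neq0$ there, and put $Y_a=\alpha X_a+\beta D_a$ and $Y_a'=X_a-\lambda D_a$. Contracting $\Xi\wedge\Pi_\lambda=0$ with $\theta_1,\theta_2$ yields
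$$Y_1\wedge Y_2'=Y_2\wedge Y_1'.$$

If $\Xi$ is proportional to $\Pi_\lambda$, this says $Y_1'\wedge Y_2'=0$, contrary to (a). Otherwise the four vectors span the same space as $D_1,D_2,X_1,X_2$, which has dimension at least three by (b). But four non-zero vectors satisfying the displayed relation span at most a plane. Thus $\Xi=0$.

So $J_\lambda=0$ for every $\lambda$, and Theorem 1 is proved. ∎

## 3. Homogeneous Poisson pencils with a member of rank four

This section uses Weinstein's splitting argument [11] and Lenard chains. Case 2 below is close to Turiel's classification of compatible symplectic forms [12], but we must also keep track of a scaling vector field.

A *triple* on a manifold $W$ consists of compatible Poisson bivectors $\Pi_0,\Pi$, with $\Pi_0$ of constant rank four, and a vector field $R$ such that
$$\mathcal L_R\Pi_0=-\Pi_0,\qquad\mathcal L_R\Pi=-\Pi.$$

"Leaves" are the symplectic leaves of $\Pi_0$. Let $M$ be the local leaf space, with coordinates $t=(t^A)$, and let $\mathcal C$ be the algebra of functions on $M$. The field $R$ descends to $M$. Functions *commute* if their bracket $\{\,,\}_0$ vanishes.

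Given Darboux coordinates $(t,x^a,P_a)$ with $\{P_a,x^b\}_0=\delta_a^b$, put $w=(t,x^1,x^2)$. Call these coordinates *adapted* if
$$\{w^i,w^j\}\ \text{ and }\ \{P_a,w^i\}\ \text{ do not depend on }P,\qquad Rx^a\in\mathcal C.$$
In that case $\Pi_w$ denotes the Poisson structure induced by $\Pi$ on functions of $w$.

**Proposition 6.** *Every triple has adapted coordinates near each point of an open dense set.*

It suffices to find such a point in every open set. We therefore shrink and move to generic points without comment. In particular, ranks are constant, and every vector field is either identically zero or rectifiable.

Put $H_f=\{f,\cdot\}_0$ and $V_f=\{f,\cdot\}$. Compatibility means
$$\sum_{\rm cyc}\big(\{f,\{g,h\}\}_0+\{f,\{g,h\}_0\}\big)=0,\tag{16}$$
or equivalently $\mathcal L_{H_f}\Pi+\mathcal L_{V_f}\Pi_0=0$. Homogeneity gives
$$[R,H_f]=H_{Rf}-H_f,\qquad[R,V_f]=V_{Rf}-V_f.\tag{17}$$

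Call $f$ *good* if $H_f$ preserves $\Pi$, or equivalently if $V_f$ preserves $\Pi_0$. We use four facts.

* **(G1)** Every $c\in\mathcal C$ is good. Hence $\mathcal C$ is closed under $\{\,,\}$, which defines a Poisson bivector $K$ on $M$.
* **(G2)** If $f$ is good and $V_f$ is tangent to the leaves, then $V_f=H_g$ with $g$ good. If moreover $Rf$ is constant, then $Rg\in\mathcal C$, by (17).
* **(G3)** If $V_f=\nu H_f$, where $\nu$ is a function of $(t,f)$, then $V_f$ is Hamiltonian for $\Pi_0$. So $f$ is good.
* **(G4)** Suppose $x^1,x^2$ are good, commute, are independent on the leaves, and satisfy $Rx^a\in\mathcal C$. Then any completion to Darboux coordinates is adapted, because the fields $H_{x^a}=-\partial_{P_a}$ preserve $\Pi$.

*Proof of Proposition 6.* We use induction on $\dim M$.

**Case 1: $K\ne0$.** Since $\mathcal L_RK=-K$, the field $R$ is non-zero on $M$. A function $c_1\in\mathcal C$ with $Rc_1=c_1$ can have any differential at the base point. As $K$ has rank at least two, we can choose $c_1$ so that $V_{c_1}$ and $R$ are independent on $M$. These fields commute by (17). So there is $c_0\in\mathcal C$ with $\{c_1,c_0\}=1$ and $Rc_0=0$.

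The fields $V_{c_0},V_{c_1}$ commute and preserve both bivectors. They split $W$ as the product of the $(c_0,c_1)$-plane and their orbit space $W'$. Using (17) for the last equality,
$$\Pi_0=\Pi_0',\qquad\Pi=\partial_{c_1}\wedge\partial_{c_0}+\Pi',\qquad R=c_1\partial_{c_1}+R'.\tag{18}$$
The primed objects form a triple on $W'$. Adapted coordinates on $W'$, together with $c_0,c_1$, are adapted on $W$.

**Preparation for $K=0$.** Choose coordinates with every $Rt^A$ constant. By (G2), $V_{t^A}=H_{h^A}$, where $h^A$ is good and $Rh^A\in\mathcal C$.

We can make every $Rh^A$ constant. If $R\ne0$ on $M$, subtract a suitable element of $\mathcal C$ from $h^A$. If $R=0$ on $M$, all coordinates $t$ are allowed, and under a change of coordinates we may take $\bar h^A=(\partial\bar t^A/\partial t^B)h^B$. So $(Rh^A)\partial_{t^A}$ is a vector field on $M$, and we choose coordinates in which it is constant.

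The fields $V_{t^A}$ commute, so
$$\Gamma^{AB}:=\{h^A,h^B\}_0=\{h^A,t^B\}\in\mathcal C.$$
Let $r$ be the rank of the family of vector fields $H_{h^A}$.

**Case 2: $K=0$, $r=0$.** Here $\Pi$ is tangent to the leaves. On each leaf let $\omega$ be the symplectic form, and define $N$ by $V_f=NH_f$. The field $R$ preserves $N$.

We use the following standard facts [13, 14]. The tensor $N$ has zero Nijenhuis torsion, the two-form $\omega(N\cdot,\cdot)$ is closed, and
$$N^*d\operatorname{tr}N=\tfrac12d\operatorname{tr}N^2.$$
Eigenvalues of $N$ have even multiplicity. If there are two distinct eigenvalues, their eigenplanes are integrable and $\omega$-orthogonal, and each eigenvalue is constant along the other eigenplane.

*(i) Two eigenvalues $\nu_1,\nu_2$, with eigenplanes $\mathcal D_1,\mathcal D_2$.* The span of $\mathcal D_2$ and $R$ is involutive of rank at most three. Choose a first integral $x^1$ of it that is non-constant on the leaves, taking $x^1=\nu_1$ if $\nu_1\notin\mathcal C$. Choose $x^2$ symmetrically.

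Then $H_{x^a}$ lies in $\mathcal D_a$, so $V_{x^a}=\nu_aH_{x^a}$ (no sum). Thus (G3) and (G4) apply. In the real case with non-real eigenvalues, choose $x^1,x^2$ complex conjugate and pass to their real and imaginary parts.

*(ii) $N=\nu\,\mathrm{Id}$.* Since $\nu\omega$ is closed, $\nu\in\mathcal C$, and every function is good. Choose $x^1$ non-constant on the leaves with $Rx^1=0$. The span of $R$ and $H_{x^1}$ is involutive of rank at most two. So it has a first integral $x^2$ independent of $x^1$ on the leaves. Apply (G4).

*(iii) One eigenvalue $\nu$, and $N_0=N-\nu\,\mathrm{Id}\ne0$.* The form $\omega_1=\omega(N_0\cdot,\cdot)$ has rank two. Since $\operatorname{tr}N_0=0$, its kernel $\mathcal D$ is Lagrangian and equals the image of $N_0$. The trace identity gives $N_0^*d\nu=0$, so $\nu$ is constant along $\mathcal D$.

The form $d\omega_1=-d\nu\wedge\omega$ therefore vanishes whenever two arguments lie in $\mathcal D$. Hence $\mathcal D$ is integrable. The field $R$ descends to $W/\mathcal D$. Choose coordinates there in which $R$ is constant, and let $x^1,x^2$ be two of them that are independent on the leaves.

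These functions commute, and $V_{x^a}=\nu H_{x^a}$ with $\nu=\nu(w)$. So any Darboux completion is adapted.

**Case 3: $K=0$, $r=1$.** Take $x^1=h^1$, non-constant on the leaves. Every $h^A$ is a function of $(t,x^1)$, so $\{x^1,t^A\}=0$. By (G2), $V_{x^1}=H_g$ with $g$ good and $Rg\in\mathcal C$. Also $\{g,x^1\}_0=\{x^1,x^1\}=0$. If $g$ is independent of $x^1$ on the leaves, take $x^2=g$ and apply (G4).

Suppose instead that $g=g(t,x^1)$. Let $\mathcal O$ be the algebra of functions commuting with $x^1$. In a Darboux completion of $x^1$, these are the functions independent of $P_1$. The algebra $\mathcal O$ is closed under both brackets and under $R$, and $t,x^1$ are central in it for both brackets. Only two further coordinates remain, so
$$\{\,,\}=\nu\{\,,\}_0\ \text{ on }\mathcal O,\qquad\nu\in\mathcal O,\quad R\nu=0.$$

Since $x^1$ is good, $V_{P_1}$ and $H_{P_1}$ preserve $\mathcal O$. Consider the derivation
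$$U=V_{P_1}-\nu H_{P_1}$$
of $\mathcal O$. It does not change when an element of $\mathcal O$ is added to $P_1$. Since $RP_1-P_1\in\mathcal O$, formula (17) gives $[R,U]=0$ on $\mathcal O$. Also $Ut^1=1$.

For constant $\lambda$, the field $V_{P_1}-\lambda H_{P_1}$ preserves the bracket $(\nu-\lambda)\{\,,\}_0$ on $\mathcal O$. It therefore preserves the zero set $\nu=\lambda$ of that bracket. Hence $U\nu=0$.

If $\nu$ is not a function of $(t,x^1)$, take $x^2=\nu$. Otherwise take any common first integral $x^2\in\mathcal O$ of $U$ and $R$ that is independent of $(t,x^1)$. One exists: as $Ut^1=1$, the span of $U,R$ meets the two-dimensional fibres of $(t,x^1)$ in dimension at most one.

In a Darboux completion of $x^1,x^2$ we now have $\{w^i,w^j\}=0$ and
$$\{P_2,w^i\}=\nu\{P_2,w^i\}_0,\quad\{P_1,t^A\}=\partial_1h^A,\quad\{P_1,x^1\}=\partial_1g,\quad\{P_1,x^2\}=0.$$
Since $\nu=\nu(w)$, the coordinates are adapted.

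For later use, note that the coordinates constructed in Cases 2 and 3 always have $\Pi_w=0$.

**Case 4: $K=0$, $r\ge2$, $\Gamma=0$.** All $h^A$ commute. Apply (G4) to two of them that are independent on the leaves.

**Case 5: $K=0$, $\Gamma\ne0$.** Here $r\ge2$. We have $R\Gamma^{AB}=-\Gamma^{AB}$, so $R\ne0$ on $M$. Since $\Gamma$ has rank at least two, a constant linear change of the $t^A$ makes
$$v=\Gamma^{1B}\partial_{t^B}$$
independent of $R$. We have $[R,v]=-v$. Put $x^1=h^1$.

*(i) $r\ge3$.* Choose a non-vanishing $\sigma\in\mathcal C$ with $R\sigma=\sigma$, and rectify the commuting fields $R$ and $\sigma v$. This gives functions $c\in\mathcal C$ with $vc=0$ and $Rc$ constant, whose differential at the base point is any prescribed covector annihilating $v$.

The corresponding vectors $V_c$ fill a space of dimension at least $r-1\ge2$. Choose $c$ with $V_c$ independent of $H_{x^1}$, and write $V_c=H_{x^2}$ by (G2). Then $\{x^1,x^2\}_0=vc=0$, and (G4) applies.

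*(ii) $r=2$.* Renumber so that $\Gamma^{12}\ne0$. Let $\mathcal O$ be the algebra of functions commuting with $h^1,h^2$. It is also the centraliser of $\mathcal C$ for $\{\,,\}$. So it is closed under both brackets, and under $R$. It is the algebra of functions on a space with two-dimensional fibres over $M$. As before, $\{\,,\}=\nu\{\,,\}_0$ on $\mathcal O$, with $R\nu=0$.

The fields $V_{h^1},V_{h^2}$ preserve both brackets. They therefore preserve $\mathcal C$ and $\mathcal O$, and annihilate $\nu$. Applying (16) to $h^1,h^2$ and $f\in\mathcal O$ gives
$$\{f,\{h^1,h^2\}\}_0=0.$$
Hence $\{h^1,h^2\}$ is a function of $(t,h^1,h^2)$. Since the $V_{t^A}$ annihilate $\mathcal O$, the derivations $V_{h^1},V_{h^2},R$ of $\mathcal O$ span an involutive distribution.

The first two have independent projections to $M$, because $\Gamma^{12}\ne0$. So the distribution meets the fibres in dimension at most one. Choose a first integral $x^2\in\mathcal O$ that is non-constant on the fibres, taking $x^2=\nu$ if $\nu\notin\mathcal C$.

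Then $V_{x^2}=\nu H_{x^2}$, because both sides agree on $\mathcal O$ and annihilate $h^1,h^2$. Now (G3) and (G4) apply. ∎

## 4. Proof of Theorem 2

### 4.1. Poissonisation

Take the Jacobi bracket of Theorem 1, and let $W=Z\times\{s\ne0\}$. A Jacobi bracket on $Z$ determines a unique Poisson bracket on $W$ with
$$\{sf,sg\}=s\{f,g\},$$
and this construction is linear in the bracket [10]. So our two brackets and $R=s\partial_s$ form a triple. Its leaf space $M$ has coordinates $(s,y)$, and $x^a$, $P_a=sp_a$ are Darboux coordinates.

We may replace $(s,y)$ by any coordinates $(\bar s,\bar y)$ on $M$ with $R=\bar s\partial_{\bar s}$. Indeed, then $\bar s=s/\sigma(y)$ and $\bar y=\bar y(y)$. This corresponds to the point transformation $\bar u=\sigma(y)u$, $\bar y=\bar y(y)$, and it only rescales the bivector in (2).

Now take adapted coordinates, again written $x^a,P_a$. Applying (16) to $(P_a,w^i,w^j)$ and to $(x^a,P_1,P_2)$ shows that
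$$\{w^i,w^j\}\in\mathcal C,\qquad\{P_1,P_2\}\text{ is affine in }P.\tag{19}$$

Subtract elements of $\mathcal C$ from the $x^a$ to obtain $Rx^a=0$. Homogeneity of $\Pi_0$ then gives $RP_a-P_a=\partial_ag$ for some $g(w)$. Solve $Rk-k=g$ for $k(w)$, and replace $P_a$ by $P_a-\partial_ak$. The coordinates remain adapted, and now $RP_a=P_a$.

Thus $x^a$, $y$ and $p_a=P_a/s$ are new coordinates on $Z$, in which $\{\,,\}_0$ has its canonical form. For functions $\varphi,\chi$ of $x=(x^1,x^2,y)$, adaptedness and (19) give
$$\{\varphi,\chi\}=\langle\varphi,\chi\rangle,\qquad\{p_a,\varphi\}=A_a\varphi,\qquad\{p_1,p_2\}=\kappa^ap_a+\kappa^0,\tag{20}$$
where all coefficients depend only on $x$.

### 4.2. The contact transformation

Mark the new coordinates by bars. Both systems are Darboux on the leaves, so
$$\bar p_a\,d\bar x^a-p_a\,dx^a=d\Phi+\sum_{j\ge3}\Psi_j\,dx^j$$
for some functions $\Phi,\Psi_j$ on $Z$. Put $\bar u=u+\Phi$, $\bar u_a=\bar p_a$, and $\bar u_j=u_j-\Psi_j$ for $j\ge3$. This transformation preserves the contact form $du-u_idx^i$.

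It takes the 1-jet graph of $u$ to a 1-jet graph wherever $(\bar x^1,\bar x^2,y)$ are coordinates on $S_u$. This requires the Lagrangian plane $dp_a=u_{ab}dx^b$ in a leaf to be transverse to the Lagrangian plane $d\bar x^1=d\bar x^2=0$. The condition holds on an open dense subset of $\mathcal E$, because $u_{11},u_{12},u_{22}$ are independent on $\Sigma_z$ when $q$ has rank at least three.

Equation (2) says that $\Pi$ vanishes on the conormal spaces of $S_u$, which does not depend on coordinates. By (20), the transformed equation is
$$A_2u_1-A_1u_2+\kappa^au_a+\kappa^0+\langle u_1,u_2\rangle=0.$$
Finally, subtract a local solution from $u$. This preserves the form (20) and makes $u=0$ a solution, so $\kappa^0=0$. We have obtained (5).

### 4.3. The conditions on the data

The 1-jets of $1,x^i,p_a$ form a basis of the space of 1-jets at each point of $Z$. So arbitrary data in (20), with $\kappa^0=0$, define a unique bracket (1). By (6), it suffices to test $J_\lambda=0$ on functions of $x$ and on $p_1,p_2$.

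* The arguments $(\varphi,\chi,\zeta)$, all functions of $x$, give the Jacobi identity for $\langle\,,\rangle$.
* The arguments $(p_a,\varphi,\chi)$ say that $A_a-\lambda\partial_a$ is a derivation of $\langle\,,\rangle$. This is condition 1.
* The arguments $(p_1,p_2,\varphi)$ give
$$\big([A_1-\lambda\partial_1,A_2-\lambda\partial_2]-\kappa^a(A_a-\lambda\partial_a)\big)\varphi=p_a\big(\langle\kappa^a,\varphi\rangle-\kappa^a\langle1,\varphi\rangle\big).$$

The left side of the last identity is independent of $p$, so the identity holds exactly when both sides vanish. The left side gives condition 3. The right side gives condition 2, since
$$\langle\kappa f,g\rangle-\kappa\langle f,g\rangle=f\big(\langle\kappa,g\rangle-\kappa\langle1,g\rangle\big).$$

So the conditions of Theorem 2 are equivalent to $J_\lambda=0$. The converse statement and the recursion formula now follow from Section 2.1. ∎

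## 5. Proof of Theorem 3

The Poissonisation of $\langle\,,\rangle$ is $\Pi_w$, and now $\dim M=n-1\le3$. We may choose any coordinates $(s,y)$ with $R=s\partial_s$.

Two further changes preserve adaptedness. We may add elements of $\mathcal C$ to the $x^a$. We may also transform the $x^a$ linearly, and the $P_a$ contragrediently, by a matrix whose entries lie in $\mathcal C$, are annihilated by $R$, and are Casimirs of $\Pi_w$.

We follow the cases of Section 3.

**Case 1.** In (18) the leaf space $M'$ of $W'$ has dimension at most one. So $W'$ falls under Case 2 or 3, and
$$\Pi_w=\partial_{c_1}\wedge\partial_{c_0}.$$
The $Rx^a$ are functions on $M'$.

Suppose $R'\ne0$ on $M'$, so that $n=4$. Choose a coordinate $s$ on $M'$ with $Rs=s$. Shift the $x^a$ by functions of $s$ to get $Rx^a=0$, and put $x^3=c_1/s$, $x^4=c_0$. Then $\{sf,sg\}=s(f_3g_4-f_4g_3)$, which is type V.

Suppose $R'=0$ on $M'$. Put $s=c_1$ and $x^3=c_0$, and let $x^4$ be a coordinate on $M'$ if $n=4$. If both $Rx^a$ vanish, we obtain type III. Otherwise a linear change gives $Rx^1=1$ and $Rx^2=0$. Replace $x^1$ by $x^1-\log s$ (using $\log|s|$ over $\mathbb R$). Then $\partial_{c_1}(sf)=f-f_1$, which gives type IV.

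**Cases 2 and 3.** Here $\Pi_w=0$, which is type 0.

**Case 4.** Here $\{x^a,t^B\}=0$. By (19), $\Pi_w=b\,\partial_1\wedge\partial_2$ with $b\in\mathcal C$, and homogeneity gives $Rb=-b$. If $b=0$ we have type 0. Otherwise $s=1/b$ gives type I.

**Case 5.** By (19),
$$\Pi_w=\partial_1\wedge v+\partial_2\wedge v'+b\,\partial_1\wedge\partial_2,$$
where $v'$ is a vector field on $M$ and $b\in\mathcal C$. In subcase (ii), $v'=0$.

In subcase (i), $\dim M=3$ and $v'=\Gamma(dc,\cdot)$. Both $v$ and $v'$ annihilate the independent functions $t^1$ and $c$. Hence $v'=ev$ with $e\in\mathcal C$. The Jacobi identity gives $[v,v']=0$, so $ve=0$, and homogeneity gives $Re=0$. We may therefore replace $x^2$ by $x^2-ex^1$, which makes $v'=0$.

In either subcase, arrange $Rx^a=0$, so that $Rb=-b$. The fields $R,v$ are independent and $[R,v]=-v$. So there are coordinates $(s,y)$ with $R=s\partial_s$ and $v=s^{-1}\partial_3$. The function $sb$ depends only on $y$. Replacing $x^2$ by $x^2-\int sb\,dx^3$ gives
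$$\Pi_w=s^{-1}\partial_1\wedge\partial_3,$$
which is type II.

The remaining steps of Section 4 do not change $\langle\,,\rangle$. ∎

## References

1. M. B. Sheftel, A. A. Malykh, *On a class of second-order PDEs admitting partner symmetries*, arXiv:0904.2909.
2. B. Doubrov, E. V. Ferapontov, *On the integrability of symplectic Monge–Ampère equations*, arXiv:0910.3407.
3. E. V. Ferapontov, B. Kruglikov, V. Novikov, *Integrability of dispersionless Hirota type equations and the symplectic Monge–Ampère property*, arXiv:1707.08070.
4. M. B. Sheftel, D. Yazıcı, *Lax pairs, recursion operators and bi-Hamiltonian representations of (3+1)-dimensional Hirota type equations*, arXiv:1804.10620.
5. B. Doubrov, E. V. Ferapontov, B. Kruglikov, V. Novikov, *On a class of integrable systems of Monge–Ampère type*, arXiv:1701.02270.
6. S. Berjawi, E. V. Ferapontov, B. Kruglikov, V. Novikov, *Second-order PDEs in 4D with half-flat conformal structure*, arXiv:2002.00373.
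7. B. Kruglikov, O. Morozov, *Integrable dispersionless PDE in 4D, their symmetry pseudogroups and deformations*, arXiv:1410.7104.
8. A. N. Leznov, *Equivalence of four-dimensional self-duality equations and the continuum analog of the principal chiral field problem*, Theor. Math. Phys. 73 (1987).
9. D. M. J. Calderbank, *Integrable background geometries*, SIGMA 10 (2014), 034.
10. A. Lichnerowicz, *Les variétés de Jacobi et leurs algèbres de Lie associées*, J. Math. Pures Appl. 57 (1978).
11. A. Weinstein, *The local structure of Poisson manifolds*, J. Differential Geom. 18 (1983).
12. F.-J. Turiel, *Classification locale simultanée de deux formes symplectiques compatibles*, Manuscripta Math. 82 (1994).
13. F. Magri, C. Morosi, *A geometrical characterization of integrable Hamiltonian systems through the theory of Poisson–Nijenhuis manifolds*, Quaderno S 19, Università di Milano (1984).
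14. A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, *Nijenhuis geometry*, Adv. Math. 394 (2022).
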